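\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\cx}{\mathbb{C}}
\newcommand{\ai}{\sqrt{-1}}
\newcommand{\ddbar}{\partial\bar{\partial}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\grad}{\mathrm{grad}^{1,0}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ball}{\mathbb{B}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
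\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title{Uniform quantisation of extremal K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hashimoto proved that, on a polarised manifold with an extremal metric, the equation $\bar\partial\grad_{\omega_k}\rho_k(\omega_k)=0$ for the Bergman function is solvable for large $k$. The equation prescribes the centre of mass of a projective embedding. We prove that it remains solvable under arbitrary torus invariant perturbations of operator norm $\epsilon/k$, subject only to the necessary linear constraints. The order $1/k$ is optimal, and this stronger solvability, with the accompanying bound on the solutions, is equivalent to the existence of an extremal metric. It yields coercivity of the balancing energy, uniformly in $k$, and a uniform version of asymptotic relative Chow stability. We also prove that the unperturbed solutions are unique up to automorphisms and have a complete asymptotic expansion in $C^\infty$.
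\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Quantisation of canonical metrics}

Let $X$ be a connected compact complex manifold of dimension $n\ge1$ and let $L$ be an ample line bundle on $X$. A positively curved hermitian metric $h$ on $L$ gives a K\"ahler metric $\omega_h=-\ai\ddbar\log h\in2\pi c_1(L)$, a probability measure $d\nu_h=\omega_h^n/\int_X\omega_h^n$, and an inner product
\[
\Hilb(h)=N\int_Xh^k(\cdot,\cdot)\,d\nu_h\qquad\text{on }V_k=H^0(X,L^k),\quad N=\dim V_k .
\]
The Bergman function is $\rho_k(\omega_h)=\sum_i|s_i|^2_{h^k}$, where $\{s_i\}$ is $\Hilb(h)$-orthonormal. With this normalisation its mean is $1$. The metric is called balanced if $\rho_k$ is constant.

\begin{theorem}[Donaldson \cite{don1}]\label{thdon}
If $\Aut_0(X,L)$ is trivial and $\omega\in2\pi c_1(L)$ is a constant scalar curvature K\"ahler (cscK) metric, then balanced metrics exist for all large $k$ and converge to $\omega$ in $C^\infty$.
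\end{theorem}

A metric is extremal if its scalar curvature satisfies $\bar\partial\grad_\omega S(\omega)=0$. Hashimoto quantised this condition by the equation
\begin{equation}\label{qext}
\bar\partial\grad_{\omega_k}\rho_k(\omega_k)=0 .
\end{equation}

\begin{theorem}[Hashimoto {\cite[Theorem 1.4]{has}}, see also \cite{has2}]\label{thhas}
Let $\omega\in2\pi c_1(L)$ be extremal, and replace $L$ by a suitable fixed power. For each $l$ there is $k_l$ such that \eqref{qext} has solutions $\omega_{k,l}$ for $k\ge k_l$, invariant under the isometries of $\omega$ in $\Aut_0(X,L)$, with $\omega_{k,l}\to\omega$ in $C^l$.
\end{theorem}

Both theorems are proved by solving a finite dimensional problem. Let $\cB_k$ be the space of hermitian inner products on $V_k$. For $H\in\cB_k$, the metric $\FS(H)$ on $L$ is determined by $\sum_i|s_i|^2_{\FS(H)^k}=1$, where $\{s_i\}$ is $H$-orthonormal. We write $\omega_H$ and $\nu_H$ for its K\"ahler form and measure. The \textbf{centre of mass} is the $H$-self-adjoint endomorphism $\bar\mu(H)$ of $V_k$ defined by
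\[
\Hilb(\FS(H))=H(\bar\mu(H)\,\cdot,\cdot).
\]
Balanced metrics correspond to $\bar\mu(H)=I$, and solutions of \eqref{qext} correspond to another single value of $\bar\mu(H)$. We ask how far this value can be moved before solvability is lost.

\subsection{Statement of the results}

Let $G$ be the identity component of the group of holomorphic bundle automorphisms of $L$ covering automorphisms of $X$. It is an extension of $\Aut_0(X,L)$ by $\cx^*$ and acts on every $V_k$. Fix a maximal compact subgroup $K\subset G$, a maximal torus $T\subset K$, and a $K$-invariant positively curved metric $h_0$. Put $\omega=\omega_{h_0}$ and $H_0=\Hilb(h_0)$. By Calabi's theorem \cite{cal}, the stabiliser of an extremal metric is a maximal compact subgroup, so any extremal metric can serve as $\omega$.

Let $\cB_k^T$ be the set of $T$-invariant inner products. For $H\in\cB_k^T$, let $\cS_H$ be the space of $H$-self-adjoint endomorphisms commuting with $T$. If $A\in\cS_H$ has eigenvalues $a_i$, we put
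\[
\tau(A)=\frac{\mathrm{tr}A}{N},\qquad\|A\|_1=\frac1N\sum_i|a_i|,\qquad\|A\|_2^2=\frac1N\sum_ia_i^2,\qquad\|A\|_{\op}=\max_i|a_i| .
\]
The self-adjoint generators of the action of $T$ form a subspace $\hat\ft\subset\cS_H$ containing $I$. Let $\cS_H^\perp$ be its orthogonal complement for the pairing $\tau(AB)$. If $\Aut_0(X,L)$ is trivial, then $\cS_H^\perp$ consists of all trace free self-adjoint endomorphisms.

In \S\ref{secweight} we attach to $(X,L,K)$ an endomorphism $M_k=I+O(1/k)$, which is a positive scalar on each weight space of $T$. Up to automorphisms, \eqref{qext} is equivalent to $\bar\mu(H)=M_k$. Moreover $\bar\mu(H)-M_k\in\cS_H^\perp$ for every $H\in\cB_k^T$, so the equation can only be perturbed in these directions.

\begin{definition}
A \textbf{perturbation of size $\epsilon$} is a continuous map $B:\cB_k^T\to\mathrm{End}(V_k)$ with $B(H)\in\cS_H^\perp$ and $\|B(H)\|_{\op}\le\epsilon$ for every $H$.
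\end{definition}

Our main result is the following. The existence statement of Theorem \ref{thhas} corresponds to $B=0$.

\begin{theorem}\label{thmain}
Suppose that $\omega$ is extremal. There are $\epsilon,C>0$ and $k_0$ such that, for every $k\ge k_0$ and every perturbation $B$ of size $\epsilon$, some $H\in\cB_k^T$ satisfies
\begin{equation}\label{pert}
\bar\mu(H)=M_k+\frac1kB(H),\qquad e^{-Ck}H_0\le H\le e^{Ck}H_0 .
\end{equation}
\end{theorem}

For the unperturbed equation we sharpen Theorem \ref{thhas} as follows. This settles the questions of uniqueness and smooth convergence left open in \cite{has}. There is no need to replace $L$ by a power.

\begin{theorem}\label{thexp}
\begin{enumerate}
\item For any $(X,L)$ and any $k$ with $L^k$ very ample, two K\"ahler metrics in $2\pi c_1(L)$ that solve \eqref{qext} differ by an element of $\Aut_0(X,L)$.
\item Suppose that $\omega$ is extremal. Then there are $K$-invariant solutions $\omega_k$ of \eqref{qext} for all large $k$, and smooth functions $\phi_1,\phi_2,\dots$ independent of $k$, such that for all $l,q\ge0$
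\[
\Big\|\omega_k-\omega-\sum_{j=1}^qk^{-j}\ai\ddbar\phi_j\Big\|_{C^l}=O(k^{-q-1}).
\]
\end{enumerate}
\end{theorem}

Theorem \ref{thmain} has a converse, in which no convergence of the solutions is assumed. Write $H^A=H(e^{-A}\cdot,\cdot)$. For $H\in\cB_k^T$ define $A_H\in\cS_{H_0}$ by $H=H_0^{A_H}$. Let $E$ be the Monge--Amp\`ere energy, given by $E(h_0)=0$ and $\frac d{dt}E(h_t)=\int_X\dot\phi_t\,d\nu_{h_t}$ for $h_t=e^{-\phi_t}h_0$. The \textbf{modified balancing energy} and the reduced distance from $H_0$ are
\[
\cZ_k(H)=kE(\FS(H))-\tau(M_kA_H),\qquad d_k(H)=\frac1k\|A_H\|_T,\quad\text{where }\|A\|_T=\inf_{A'\in\hat\ft}\|A-A'\|_1 .
\]

\begin{theorem}\label{thequiv}
For any $(X,L)$ the following are equivalent.
\begin{enumerate}
\item[(a)] The class $2\pi c_1(L)$ contains an extremal metric.
\item[(b)] There are $\epsilon,C>0$ such that, for all large $k$, \eqref{pert} is solvable for every perturbation of size $\epsilon$.
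\item[(c)] There are $\epsilon,C>0$ such that $\cZ_k\ge\epsilon\,d_k-C$ on $\cB_k^T$ for all large $k$.
\end{enumerate}
In (b) and (c), ``all large $k$'' may be replaced by ``infinitely many $k$''.
\end{theorem}

For $A\in\cS_H$ put $\Ch(A)=\lim_{t\to\infty}\tau(A\bar\mu(H^{tA}))$. If $A$ is trace free with integer eigenvalues, this is the Hilbert--Mumford weight of the Chow form of $X\subset\mathbb P(V_k^*)$ for the corresponding one parameter subgroup, divided by $(n+1)k^nL^n$; see \cite{mum,zhang,don3}.

\begin{corollary}\label{corchow}
If $2\pi c_1(L)$ contains an extremal metric, there is $\delta>0$ such that
\[
\Ch(A)\ge\frac\delta k\,\|A\|_1
\]
for all large $k$, all $H\in\cB_k^T$ and all $A\in\cS_H^\perp$. In particular, if $(X,L)$ is cscK and $\Aut_0(X,L)$ is trivial, this holds for every one parameter subgroup of $SL(V_k)$.
\end{corollary}

The order $1/k$ in Theorem \ref{thmain} and Corollary \ref{corchow} cannot be improved on any polarised manifold (Proposition \ref{propopt}).

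\subsection{Comparison to previously known results}

Apart from \cite{has}, the closest results are the following. Seyyedali \cite{sey} and Mabuchi \cite{mab} proved that extremal manifolds are asymptotically relatively Chow polystable, which amounts to solving $\bar\mu(H)\in\hat\ft$. Sano and Tipler \cite{st2} proved that an extremal metric is the $C^\infty$ limit of $\sigma$-balanced metrics, and they determined the weight $\sigma$ a priori. Theorem \ref{thexp} is the counterpart for \eqref{qext} of their results, with a complete expansion and with no invariance or Fubini--Study hypothesis in the uniqueness. Its proof uses established methods.

The principal new statements are Theorems \ref{thmain} and \ref{thequiv} and Corollary \ref{corchow}. To our knowledge they are new even in the setting of Theorem \ref{thdon}. Each of the works above attains one value of the centre of mass. For instance, by \eqref{Mk} the equation $\bar\mu(H)\in\hat\ft$ is \eqref{pert} with a perturbation of size $O(1/k)$. Donaldson's method rests on a Hessian estimate \cite{don1,ps} that holds within bounded operator distance of an approximate solution. That estimate bounds the Chow weight below by a multiple of $k^{-2}\|A\|_2^2/\|A\|_{\op}$, which is weaker than Corollary \ref{corchow} by at least a factor of $k$. To solve \eqref{pert} we have to move an operator distance of order $k$.

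Extremal metrics are characterised by coercivity of the modified K-energy, by Berman--Darvas--Lu \cite{bdl}, Chen--Cheng \cite{cc} and He \cite{he}. A recent preprint of Trusiani \cite{tru} characterises them by uniform relative K-stability. These conditions concern the limit $k\to\infty$ taken along one fixed metric or one fixed test configuration. Our inequalities hold at each level $k\ge k_0$, with $k_0$ independent of the metric or the degeneration. We use He's existence theorem only for the implication (c)$\Rightarrow$(a), and we do not use \cite{bdl} or \cite{tru}. For quantised Ding functionals, which lead to a different notion of balanced metric, coercivity thresholds were computed by Rubinstein--Tian--Zhang \cite{rtz}.

\subsection{Organisation of the paper}

After fixing conventions in \S\ref{secback}, we reduce \eqref{qext} to $\bar\mu(H)=M_k$ and prove uniqueness in \S\ref{secred}.

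A perturbation $B$ acts like a bounded change of scalar curvature which may oscillate on the scale $k^{-1/2}$. The usual expansion of $\rho_k$ does not apply to such metrics. In \S\ref{secberg} we prove a substitute, in which the scalar curvature is replaced by its convolution with an explicit kernel. The Fourier transform of this kernel is positive, so the convolution can be approximately inverted. In \S\ref{secpert} we combine this with a fixed point argument to prove Theorem \ref{thmain}.

The expansion in Theorem \ref{thexp} is proved in \S\ref{secexp}. Theorem \ref{thequiv}, Corollary \ref{corchow} and optimality are proved in \S\ref{secstab}.

\begin{notation}
Positive constants $c,C$ are independent of $k$ and may change from line to line. We put $a_0=L^n/n!$ and use the scaled norms
\[
\|f\|_{l,k}=\sum_{j=0}^lk^{-j/2}\sup_X|\nabla^jf|_\omega .
\]
They satisfy the usual interpolation inequalities uniformly in $k$. We always assume that $L^k$ is very ample.
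\end{notation}

\section{Background}\label{secback}

\subsection{Automorphisms and extremal metrics}

For $\omega_h=\ai g_{i\bar j}dz^i\wedge d\bar z^j$ we use
\[
\Delta=g^{i\bar j}\partial_i\partial_{\bar j},\qquad S=-\Delta\log\det g,\qquad\grad f=g^{i\bar j}f_{\bar j}\partial_i,\qquad\fD=\bar\partial\grad .
\]
The mean of $S$ is $\bar S$. Let $\fg\supset\fk\supset\ft\supset\fz$ be the Lie algebras of $G$, $K$, $T$ and the centre of $K$. We recall some standard facts; see \cite{ls,fm}.

An element $\xi\in\fg$ acts on $V_k$ by $\ai k\hat\xi$, where
\begin{equation}\label{kostant}
\hat\xi s=\theta_h(\xi)s+k^{-1}\nabla_{Z_\xi}s,\qquad Z_\xi=\grad_{\omega_h}\theta_h(\xi),\qquad\theta_{e^{-\phi}h}(\xi)=\theta_h(\xi)+Z_\xi\phi .
\end{equation}
Here $\nabla$ is the Chern connection of $h^k$, and the holomorphic vector field $Z_\xi$ does not depend on $h$. The map $\theta_h$ is an isomorphism from $\fg$ onto $\ker\fD$, and $\theta_h(\xi)$ is real exactly when $\xi$ preserves $h$. We write $\mathbf 1\in\fz$ for the element with $\theta_h(\mathbf 1)=1$. Integration by parts shows that
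\[
\chi(\xi)=\int_X\theta_h(\xi)\,d\nu_h
\]
is independent of $h$.

If $\hat\xi s=rs$, then $k^{-1}Z_\xi|s|^2=(r-\theta_h(\xi))|s|^2$. Evaluating at a maximum of $|s|$ shows that every eigenvalue of $\hat\xi$ is a value of $\theta_h(\xi)$. In particular
\[
\|\hat\xi\|_{\op}\le|\xi|:=\sup_X|\theta_{h_0}(\xi)|\qquad(\xi\in\ft).
\]

For $\xi,\eta\in\ft$ put $\langle\xi,\eta\rangle=\int_X\theta_{h_0}(\xi)\theta_{h_0}(\eta)\,d\nu_{h_0}$. The extremal element $\xi_{\ex}\in\fz$ is the one for which $\theta_{h_0}(\xi_{\ex})$ is the $L^2$-projection of $S(\omega)-\bar S$ to $\theta_{h_0}(\ft)$. Thus $\omega$ is extremal if and only if $S(\omega)-\bar S=\theta_{h_0}(\xi_{\ex})$.

Write $h_\phi=e^{-\phi}h_0$ and $\omega_\phi=\omega+\ai\ddbar\phi$. If $\omega$ is extremal and $\phi$ is real and $T$-invariant, then
\begin{equation}\label{lin}
\frac d{dt}\Big|_{t=0}\big(S(\omega_{t\phi})-\theta_{h_{t\phi}}(\xi_{\ex})\big)=-\fD^*\fD\phi .
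\end{equation}
The operator $\fD^*\fD$ is elliptic and self-adjoint. Since $T$ is maximal, its kernel on real $T$-invariant functions is $\theta_{h_0}(\ft)$. Its kernel on real $K$-invariant functions is $\theta_{h_0}(\fz)$.

\subsection{The Bergman function and the centre of mass}

\begin{theorem}[Tian, Catlin, Zelditch, Lu; see {\cite[\S4.1]{mm}}]\label{thtyz}
In every $C^l$ there is an asymptotic expansion
\[
\rho_k(\omega_h)\sim1+\frac{S(\omega_h)-\bar S}{2k}+\sum_{j\ge2}\frac{P_j(\omega_h)}{k^j},
\]
where the $P_j$ are polynomials in the curvature and its covariant derivatives. It is uniform on $C^\infty$-bounded families of uniformly positive metrics. Also $N=a_0k^n(1+\bar S/2k+O(k^{-2}))$.
\end{theorem}

For $A\in\mathrm{End}(V_k)$ we define two functions on $X$:
\begin{align*}
b_h(A)&=\sum_ih^k(As_i,s_i)&&\text{for a $\Hilb(h)$-orthonormal basis }\{s_i\},\\
\sigma_H(A)&=\sum_i\FS(H)^k(As_i,s_i)&&\text{for an $H$-orthonormal basis }\{s_i\}.
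\end{align*}
Then $b_h(I)=\rho_k(\omega_h)$ and $\sigma_H(I)=1$. Their integrals are $\int b_h(A)\,d\nu_h=\tau(A)$ and $\int\sigma_H(A)\,d\nu_H=\tau(A\bar\mu(H))$. Since the $s_i$ are holomorphic, \eqref{kostant} gives, for all $\xi\in\fg$ and $H\in\cB_k$,
\begin{gather}
b_h(\hat\xi A)=\big(\theta_h(\xi)+k^{-1}Z_\xi\big)\,b_h(A),\label{transport}\\
\sigma_H(\hat\xi)=\theta_{\FS(H)}(\xi),\qquad\tau(\hat\xi\bar\mu(H))=\chi(\xi).\label{character}
\end{gather}
Integrating \eqref{transport} for $A=I$ and for $A=\hat\eta$, and using Theorem \ref{thtyz}, we find for $\xi,\eta\in\ft$ that
\begin{equation}\label{traces}
\tau(\hat\xi)=\chi(\xi)+\frac{\langle\xi_{\ex},\xi\rangle}{2k}+O(k^{-2}|\xi|),\qquad\tau(\hat\xi\hat\eta)=\langle\xi,\eta\rangle+O(k^{-1}|\xi||\eta|).
\end{equation}
Let $\Pi:\cS_H\to\hat\ft$ be the orthogonal projection. If $\Pi A=\hat\xi$ and $k$ is large, then $c|\xi|^2\le\tau(\hat\xi^2)=\tau(A\hat\xi)\le\|A\|_1|\xi|$. Hence, uniformly in $H\in\cB_k^T$,
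\begin{equation}\label{proj}
\|\Pi A\|_{\op}\le|\xi|\le C\|A\|_1\le C\|A\|_{\op}.
\end{equation}

Finally we recall the convexity formula \cite{zhang,ps,fine}. An $H$-self-adjoint $A$ generates a holomorphic vector field $Y_A$ on $\mathbb P(V_k^*)$. For the Fubini--Study metric of $H$, its component tangent to $X$ is $k^{-1}\grad_{\omega_H}\sigma_H(A)$. Let $Y_A^\perp$ be its normal component. Then $\frac d{dt}\tau(A\bar\mu(H^{tA}))=Q_{H^{tA}}(A)$, where
\begin{equation}\label{hess}
Q_H(A)=\int_X\Big(\sigma_H(A^2)-\sigma_H(A)^2-\frac1k|\partial\sigma_H(A)|^2_{\omega_H}\Big)d\nu_H=\int_X|Y_A^\perp|^2\,d\nu_H\ge0 .
\end{equation}

\section{Reduction to a finite dimensional problem}\label{secred}

\subsection{Two general lemmas}

The next two lemmas pass from functions on $X$ to the centre of mass with no loss of powers of $k$. They take the place of the quantitative injectivity of $\FS$ used in \cite{has,has2}.

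\begin{lemma}\label{lemcompare}
Let $M$ be positive and self-adjoint for $\Hilb(h)$. Put $H=\Hilb(h)(M^{-1}\cdot,\cdot)$ and $u=b_h(M)$. Then $\FS(H)^k=h^k/u$. If $u=1$, then $\bar\mu(H)=M$. If $\omega_h\ge\omega/2$ and $\|u-1\|_{2,k}\le1/2$, then
\[
\|\bar\mu(H)-M\|_{\op}\le C\|M\|_{\op}\|u-1\|_{2,k},
\]
where $C$ depends only on $n$.
\end{lemma}

\begin{proof}
If $\{s_i\}$ is $\Hilb(h)$-orthonormal, then $\{M^{1/2}s_i\}$ is $H$-orthonormal. This gives the formula for $\FS(H)$. Consequently
\[
H((\bar\mu(H)-M)s,s)=N\int_X|s|^2_{h^k}(J-1)\,d\nu_h,\qquad J=\frac{(\omega_h+k^{-1}\ai\ddbar\log u)^n}{u\,\omega_h^n}.
\]
The modulus of the right hand side is at most $\sup|J-1|\,H(Ms,s)$. If $u=1$ then $J=1$. Under the last hypotheses, $\sup|J-1|\le C\|u-1\|_{2,k}$.
\end{proof}

\begin{lemma}\label{lemmax}
Suppose that $\theta=\theta_h(\xi)$ is real and positive. Then $\hat\xi$ is positive and self-adjoint for $\Hilb(h)$, and
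\[
\sup_X|b_h(\hat\xi^{-1})-1|\le\sup_X|\rho_k(\omega_h)/\theta-1| .
\]
\end{lemma}

\begin{proof}
The element $\xi$ preserves $h$, and the eigenvalues of $\hat\xi$ are values of $\theta$. This proves the first claim. By \eqref{transport}, the real function $u=b_h(\hat\xi^{-1})$ satisfies $\theta u+k^{-1}Z_\xi u=\rho_k(\omega_h)$. So $u=\rho_k(\omega_h)/\theta$ at the maximum and minimum points of $u$.
\end{proof}

\subsection{The endomorphism $M_k$ and uniqueness}\label{secweight}

We determine the vector field in \eqref{qext} by minimising a convex function. Tian--Zhu \cite{tz} did this for K\"ahler--Ricci solitons, and Sano--Tipler \cite{st2} for $\sigma$-balanced metrics.

\begin{lemma}\label{lemweight}
There is a unique $\zeta_k\in\fk$ such that $\hat\zeta_k>0$ and $M_k:=\hat\zeta_k^{-1}$ satisfies $\tau(\hat\eta M_k)=\chi(\eta)$ for all $\eta\in\fk$. It lies in $\fz$.

Suppose that $\xi=\xi(k)\in\ft$ tends to $\mathbf 1$, and that $\chi(\eta)-\tau(\hat\eta\hat\xi^{-1})=O(k^{-m}|\eta|)$ for $\eta\in\ft$, where $m\ge1$. Then $|\zeta_k-\xi|=O(k^{-m})$. In particular, in operator norm,
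\begin{equation}\label{Mk}
M_k=I-\frac1{2k}\hat\xi_{\ex}+O(k^{-2}).
\end{equation}
\end{lemma}

\begin{proof}
The condition says that $\zeta_k$ is a critical point of $W(\xi)=\chi(\xi)-\tau(\log\hat\xi)$ on the convex cone $\{\xi\in\fk:\hat\xi>0\}$. The function $W$ is strictly convex. It is proper and bounded below, because $\chi(\xi)=\tau(\hat\xi\bar\mu(H_0))$ and $\bar\mu(H_0)>0$. So it has a unique critical point. Since $W$ is invariant under conjugation by $K$, this point lies in $\fz$.

On $\{\xi\in\ft:|\xi-\mathbf 1|\le1/2\}$ the Hessian of $W$ is $\tau(\hat\xi^{-2}\hat\eta^2)$. By \eqref{traces} this is at least $c|\eta|^2$ for large $k$, which gives the second assertion. Again by \eqref{traces}, that assertion applies to $\xi=\mathbf 1+\xi_{\ex}/2k$ with $m=2$.
\end{proof}

By \eqref{character}, $\bar\mu(H)-M_k\in\cS_H^\perp$ for all $H\in\cB_k^T$. The relation between \eqref{qext} and $\bar\mu(H)^{-1}$ appears in \cite[Proposition 4.5]{has}, where it is credited to Fine. We need it for metrics which are not assumed to be Fubini--Study.

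\begin{proposition}\label{propred}
If $\bar\mu(H)=M_k$, then $\omega_H$ solves \eqref{qext}. Conversely, if $\omega_h$ solves \eqref{qext}, then there are $g\in G$ and $H\in\cB_k$ with $g^*h=\FS(H)$ and $\bar\mu(H)=M_k$.
\end{proposition}

\begin{proof}
Suppose that $\bar\mu(H)=M_k$ and $\{s_i\}$ is $H$-orthonormal. Then $\{\hat\zeta_k^{1/2}s_i\}$ is $\Hilb(\FS(H))$-orthonormal. Hence $\rho_k(\omega_H)=\sigma_H(\hat\zeta_k)=\theta_{\FS(H)}(\zeta_k)$, which lies in $\ker\fD$.

For the converse, the stabiliser of $h$ in $G$ is compact, so after a pullback it lies in $K$. Then $\rho_k(\omega_h)=\theta_h(\xi)>0$ for some $\xi\in\fk$. Lemma \ref{lemmax} gives $b_h(\hat\xi^{-1})=1$. Lemma \ref{lemcompare} then gives $H$ with $\FS(H)=h$ and $\bar\mu(H)=\hat\xi^{-1}$. By \eqref{character} and Lemma \ref{lemweight}, $\xi=\zeta_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thexp}(1)]
By Proposition \ref{propred} we may assume that the two solutions are $\omega_H$ and $\omega_{H^A}$, with $\bar\mu(H)=\bar\mu(H^A)=M_k$. Then $\int_0^1Q_{H^{tA}}(A)\,dt=0$, so $Y_A$ is tangent to $X$. Therefore $e^{tA/2}$ induces a one parameter subgroup of $\Aut_0(X,L)$, which carries $\omega_H$ to $\omega_{H^A}$ at $t=1$.
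\end{proof}

\subsection{The modified balancing energy}

Since $M_k$ is scalar on the weight spaces of $T$, the term $\tau(M_kA_H)$ is a linear combination of the logarithms of the determinants of $H$ on these spaces. So along any path in $\cB_k^T$ with $\dot H=-H(A\cdot,\cdot)$, its derivative is $\tau(M_kA)$. It follows that
\begin{equation}\label{dZ}
\frac d{dt}\cZ_k(H^{tA})=\tau\big(A(\bar\mu(H^{tA})-M_k)\big)\qquad(A\in\cS_H).
\end{equation}
Thus $\cZ_k(H^{A})=\cZ_k(H)$ for $A\in\hat\ft$. By \eqref{hess},
\begin{equation}\label{tangent}
\cZ_k(H^A)\ge\cZ_k(H)+\tau\big(A(\bar\mu(H)-M_k)\big)\qquad(A\in\cS_H).
\end{equation}

\section{The Bergman function for potentials bounded in $W^{4,p}$}\label{secberg}

\subsection{Preliminaries}

Fix $p=16n$, so that $W^{4,p}\subset C^{3,7/8}$. Let $\cU$ be the set of smooth real functions in a ball about $0$ in $W^{4,p}(X)$, chosen so small that $\omega/2\le\omega_\phi\le2\omega$ for $\phi\in\cU$. All estimates in this section are for large $k$, and are uniform in $\phi\in\cU$ and $x\in X$.

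Start with holomorphic coordinates centred at $x$ in which $\omega$ is standard at $x$, and a holomorphic frame of $L$, both taken from a $C^\infty$-bounded family. We normalise the $3$-jet of the local weight $-\log h_\phi$ in three steps:
\begin{itemize}
\item a change of frame removes the pluriharmonic terms;
\item a linear change of coordinates $I+O(\|\phi\|_{C^2})$ makes the hermitian term equal to $|z|^2$;
\item a quadratic change of coordinates removes the terms of types $(2,1)$ and $(1,2)$.
\end{itemize}
These changes are given by polynomials with bounded coefficients. On a ball of fixed radius the weight is now $|z|^2+R(z)$, where $R$ is bounded in $W^{4,p}$ and $|\nabla^jR|\le C|z|^{31/8-j}$ for $j\le3$.

We call $w=\sqrt k\,z$ the \textbf{scaled chart} at $x$, and put $\ball=\{|w|\le1\}$ and $D=\{|w|\le\log k\}$. The norm $\|\cdot\|_{l,k}$ is uniformly equivalent to the supremum over $x$ of the $C^l(\ball)$-norms in these charts.

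Fix a cutoff function $\beta$ equal to $1$ on $\ball$ and supported in $2\ball$, and set $\psi(w)=\beta(w/\log k)\,kR(w/\sqrt k)$. On $D$ the weight of $h_\phi^k$ is $|w|^2+\psi$. On $2D$, the derivatives of $kR(w/\sqrt k)$ of order at most $3$ are $O(k^{-15/16}\log^4k)$, and its fourth derivatives have $L^p$-norm $O(k^{-1+n/p})=O(k^{-15/16})$. Hence
\begin{equation}\label{psi}
\|\psi\|_{C^3(\cx^n)}+\|\psi\|_{W^{4,p}(\cx^n)}\le Ck^{-7/8}.
\end{equation}
Put $\|s\|^2=(a_0k^n/N)\,\Hilb(h_\phi)(s,s)$. The contribution of $D$ to $\|s\|^2$ is
\begin{equation}\label{localnorm}
\pi^{-n}\int_D|s(w)|^2e^{-|w|^2}(1+q)\,dw,\qquad1+q=e^{-\psi}\det(\delta_{ij}+\psi_{i\bar j}),
\end{equation}
where $dw$ is Lebesgue measure. Write $\Delta_0=\sum_j\partial_j\partial_{\bar j}$. By \eqref{psi}, we have $q=\Delta_0\psi-\psi+O(k^{-7/4})$ and $q=O(k^{-7/8})$.

\begin{lemma}\label{lemsymbol}
There is $C_1$ such that $\|b_{h_\phi}(A)\|_{3,k}\le C_1\|A\|_{\op}$ for all $\phi\in\cU$ and all $\Hilb(h_\phi)$-self-adjoint $A$. If $\phi$ also stays in a $C^\infty$-bounded set, then $\|b_{h_\phi}(A)\|_{l,k}\le C(l)\|A\|_{\op}$ for every $l$.
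\end{lemma}

\begin{proof}
In a scaled chart, an orthonormal basis is a holomorphic map $\mathbf s$ to $\cx^N$, and $|\mathbf s(w)|^2=\sup_s|s(w)|^2/\Hilb(h_\phi)(s,s)$. By \eqref{localnorm} and the mean value inequality, this is bounded on $3\ball$. By Cauchy's estimates for maps to a Hilbert space, every derivative of $\mathbf s$ is bounded on $2\ball$, independently of $N$. Now $b_{h_\phi}(A)$ is $e^{-|w|^2-\psi}$ times a hermitian form of norm $\|A\|_{\op}$ evaluated on $\mathbf s$. The function $\psi$ is bounded in $C^3(\ball)$, and in every $C^l(\ball)$ under the additional hypothesis.
\end{proof}

\subsection{The first order term}

Let $\gamma_t(w)=(\pi t)^{-n}e^{-|w|^2/t}$ be the heat kernel of $\Delta_0$, and put
\[
\Gamma=2\int_0^1t\,\gamma_t\,dt .
\]
This kernel is radial, has integral $1$, and has a smooth and strictly positive Fourier transform. Let $p'$ be the exponent conjugate to $p$. Since $\|\nabla^j\gamma_t\|_{L^1}=Ct^{-j/2}$ and $\|\nabla^j\gamma_t\|_{L^{p'}}=Ct^{-j/2-n/p}$, we have $\Gamma\in W^{2,1}\cap W^{2,p'}$. So convolution with $\Gamma$ is bounded from $L^\infty$ to $C^2$ and from $L^p$ to $C^2$. By Gaussian decay, on functions supported outside $D$ its norm as a map to $C^2(\ball)$ is $O(k^{-\infty})$.

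\begin{proposition}\label{proprough}
In every scaled chart,
\[
\rho_k(\omega_\phi)=1+\frac1{2k}\,\Gamma*\big(1_D\,(S(\omega_\phi)-\bar S)\big)+O(k^{-3/2})\qquad\text{in }C^2(\ball).
\]
\end{proposition}

\begin{proof}
We use Tian's method of peak sections \cite{tian}. Put $\varrho=(N/a_0k^n)\rho_k(\omega_\phi)$, so that $\varrho=\sup_s|s|^2_{h_\phi^k}/\|s\|^2$. Fix $w_0\in2\ball$ and let $s_0(w)=\exp(w\cdot\bar w_0-|w_0|^2/2)$. Then $\pi^{-n}|s_0|^2e^{-|w|^2}=\gamma_1(w-w_0)$, and
\[
(e^\psi\varrho)(w_0)^{-1}=\inf\{\|s\|^2:s\in V_k,\ s(w_0)=s_0(w_0)\}.
\]

For a lower bound, write such a section as $s=s_0(1+f)$, with $f$ holomorphic and $f(w_0)=0$. Since $1+q\ge1/2$, we have pointwise
\[
|1+f|^2(1+q)\ge1+q+2\,\mathrm{Re}f-2q^2 .
\]
Integrate this against $\gamma_1(w-w_0)$ over the ball $|w-w_0|\le\frac12\log k$. The term $\mathrm{Re}f$ integrates to zero. So \eqref{localnorm} gives $\|s\|^2\ge1+(\gamma_1*q)(w_0)-Ck^{-7/4}$.

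For an upper bound, consider the smooth section $\beta(2w/\log k)s_0$. Its $\bar\partial$ has $L^2$-norm $O(k^{-\infty})$. For large $k$ we have $k\omega_\phi+\mathrm{Ric}(\omega)\ge\omega$. So H\"ormander's estimate for $(X,\omega)$ and $h_\phi^k$ makes the section holomorphic after a correction of $L^2$-norm $O(k^{-\infty})$. The correction is holomorphic on $3\ball$, so its value at $w_0$ is also $O(k^{-\infty})$. After rescaling we obtain a competitor with $\|s\|^2\le1+(\gamma_1*q)(w_0)+O(k^{-\infty})$.

The two bounds give
\[
e^\psi\varrho=1+\gamma_1*(\psi-\Delta_0\psi)+O(k^{-7/4})\qquad\text{in }C^0(2\ball).
\]
The function $e^\psi\varrho=(N/a_0k^n)e^{-|w|^2}|\mathbf s|^2$ is bounded in every $C^l(2\ball)$, and so is the convolution. By interpolation the error is $O(k^{-3/2})$ in $C^2(\ball)$. Multiplying by $e^{-\psi}$ and using \eqref{psi}, we get
\[
\varrho=1-\psi+\gamma_1*(\psi-\Delta_0\psi)+O(k^{-3/2})\qquad\text{in }C^2(\ball).
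\]
Apply the identity $v(0)-v(1)+v'(1)=\int_0^1tv''(t)\,dt$ to $v(t)=\gamma_t*\psi$. It gives
\[
\varrho=1-\tfrac12\Gamma*\Delta_0^2\psi+O(k^{-3/2})\qquad\text{in }C^2(\ball).
\]

The scalar curvature of $\ai\ddbar(|w|^2+\psi)$ equals $k^{-1}S(\omega_\phi)$ on $D$. It differs from $-\Delta_0^2\psi$ by at most $C(|\nabla^2\psi||\nabla^4\psi|+|\nabla^3\psi|^2)$, which is $O(k^{-7/4})$ in $L^p$ by \eqref{psi}. The mapping properties of $\Gamma$ now give
\[
\varrho=1+\frac1{2k}\Gamma*(1_DS(\omega_\phi))+O(k^{-3/2})\qquad\text{in }C^2(\ball),
\]
and the middle term is $O(k^{-7/8})$. It remains to multiply by $a_0k^n/N=1-\bar S/2k+O(k^{-2})$.
\end{proof}

\section{Perturbation of the centre of mass}\label{secpert}

In this section and the next, $\omega$ is extremal. A superscript $T$ on a function space denotes its real $T$-invariant elements.

\subsection{Prescribing the Bergman function}

The first lemma is the implicit function argument of LeBrun--Simanca \cite{ls}.

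\begin{lemma}\label{lemift}
There is a continuous map $F\mapsto(\phi,\xi)\in W^{4,p}(X)^T\times\ft$, defined near $0$ in $C^0(X)^T$, such that
\[
S(\omega_\phi)-\bar S=\theta_{h_\phi}(\xi)+F,\qquad\|\phi\|_{W^{4,p}}+|\xi-\xi_{\ex}|\le C\sup_X|F| .
\]
If $F$ is smooth, so is $\phi$.
\end{lemma}

\begin{proof}
Restrict $\phi$ to be $L^2$-orthogonal to $\theta_{h_0}(\ft)$. Since $W^{4,p}\subset C^3$, the map $(\phi,\xi)\mapsto S(\omega_\phi)-\bar S-\theta_{h_\phi}(\xi)\in L^p(X)^T$ is smooth near $(0,\xi_{\ex})$, where it vanishes. By \eqref{lin}, its derivative there is $(\phi,\eta)\mapsto-\fD^*\fD\phi-\theta_{h_0}(\eta)$. This is an isomorphism, so the inverse function theorem applies. For smoothness, let $g_\phi$ be the local matrix of $\omega_\phi$, and apply Schauder theory alternately to $\Delta_{\omega_\phi}v=-S(\omega_\phi)$ and $\log\det g_\phi=v$.
\end{proof}

\begin{lemma}\label{lemdeconv}
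For every $\delta>0$ there is a real radial $\kappa\in C_c^\infty(\cx^n)$ such that $\|\Gamma*\kappa*f-f\|_{C^2}\le\delta\|f\|_{C^3}$ for all $f\in C_c^\infty(\cx^n)$.
\end{lemma}

\begin{proof}
Take a real radial Schwartz function $\lambda$ of integral $1$ whose Fourier transform has compact support. After a dilation, $\int|w||\lambda(w)|\,dw$ is as small as we wish. So we can arrange that $\|\lambda*f-f\|_{C^2}\le\frac\delta2\|f\|_{C^3}$. The Fourier transform of $\Gamma$ is smooth and positive, so $\lambda=\Gamma*\kappa_0$ for a real radial Schwartz function $\kappa_0$. Let $\kappa$ be a radial truncation of $\kappa_0$ with $\|\kappa-\kappa_0\|_{L^1}\le\delta/2$.
\end{proof}

\begin{proposition}\label{propprescribe}
For every $\delta>0$ there is $a>0$ with the following property. For all large $k$ there is a continuous map
\[
\{f\in C^0(X)^T:\sup|f|\le a\}\longrightarrow W^{4,p}(X)^T\times\ft,\qquad f\mapsto(\phi,\xi),
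\]
with $\phi\in\cU$ and $|\xi-\xi_{\ex}|\le1$, such that for smooth $f$ with $\|f\|_{3,k}\le a$,
\begin{equation}\label{prescribe}
\Big\|k(\rho_k(\omega_\phi)-1)-\tfrac12\theta_{h_\phi}(\xi)+f\Big\|_{2,k}\le\delta a .
\end{equation}
\end{proposition}

\begin{proof}
Choose $\kappa$ by Lemma \ref{lemdeconv}, for a number $\delta'$ to be fixed below. In this proof $C$ is independent of $\kappa$, while $C_\kappa$ may depend on it. Using the exponential map of $\omega$, define
\[
(\mathcal P_kf)(y)=\int_{T_yX}\kappa(v)\,f\big(\exp_y(v/\sqrt k)\big)\,dv .
\]
Here $T_yX$ is identified with $\cx^n$ by any frame in which $\omega$ is standard; the choice is irrelevant because $\kappa$ is radial. For large $k$, the operator $\mathcal P_k$ has a smooth kernel and commutes with $T$. Also $\sup|\mathcal P_kf|\le\|\kappa\|_{L^1}\sup|f|$.

Let $(\phi,\xi)$ be given by Lemma \ref{lemift} with $F=-2\mathcal P_kf$. Then $\|\phi\|_{W^{4,p}}+|\xi-\xi_{\ex}|\le C_\kappa a$. So all claims except \eqref{prescribe} hold if $a$ is small.

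Now let $\|f\|_{3,k}\le a$, and work in the scaled chart of $h_\phi$ at $x$. Put $\theta=\theta_{h_\phi}(\xi)$. By Proposition \ref{proprough},
\begin{equation}\label{step}
k(\rho_k(\omega_\phi)-1)=\tfrac12\Gamma*(1_D\theta)-\Gamma*(1_D\mathcal P_kf)+O(k^{-1/2})\qquad\text{in }C^2(\ball).
\end{equation}
By \eqref{kostant}, $\theta$ is bounded in $C^2(X)$. So $\theta-\theta(x)=O(k^{-1/2}\log k)$ in $C^2(D)$, and hence $\Gamma*(1_D\theta)=\theta+o(1)$ in $C^2(\ball)$.

Put $\tilde f=\beta(w/(2\log k))f$, so that $\|\tilde f\|_{C^3(\cx^n)}\le Ca$. Let $y$ have coordinate $w\in D$. The matrix of $\omega$ at $y$ in the coordinates $z$ is $I+O(\|\phi\|_{C^2}+k^{-1/2}\log k)$. So, for a suitable frame at $y$ and for $v$ in the support of $\kappa$, the scaled coordinate of $\exp_y(v/\sqrt k)$ is within $C_\kappa(a+k^{-1/2}\log k)$ of $w+v$. The Lipschitz bound on $\tilde f$ gives
\[
\sup_D|\mathcal P_kf-\kappa*\tilde f|\le C_\kappa a\,(a+k^{-1/2}\log k).
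\]
Since $\Gamma$ maps $L^\infty$ to $C^2$, Lemma \ref{lemdeconv} yields
\[
\|\Gamma*(1_D\mathcal P_kf)-f\|_{C^2(\ball)}\le C\delta'a+C_\kappa a^2+o(1).
\]
By \eqref{step}, the left hand side of \eqref{prescribe} is at most $C\delta'a+C_\kappa a^2+o(1)$, where $o(1)$ is uniform in $f$. Choose $\delta'$ with $C\delta'\le\delta/3$, then $a$ with $C_\kappa a\le\delta/3$, and then $k$ large.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thmain}}

The function we want to prescribe is $b_{h_\phi}(A)$, which itself depends on the metric to be found. We treat this dependence, the dependence of $B$ on $H$, and the error in \eqref{prescribe} in a single fixed point argument.

Let $\delta>0$ be small, to be fixed below. Let $a$ be given by Proposition \ref{propprescribe}, and put $\epsilon=a/2C_1$, with $C_1$ from Lemma \ref{lemsymbol}. Fix a large $k$ and a perturbation $B$ of size $\epsilon$. Let $\mathcal F$ be the closure in $C^0(X)$ of $\{f\in C^\infty(X)^T:\|f\|_{3,k}\le a\}$, and let
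\[
\mathcal A=\{A_0\in\cS_{H_0}^\perp:\|A_0\|_{\op}\le2\epsilon\}.
\]
Both sets are compact and convex. Let $\pi:\cS_{H_0}^\perp\to\mathcal A$ be the radial retraction.

\medskip\noindent\textbf{Step 1: definition of the map.}
Let $(f,A_0)\in\mathcal F\times\mathcal A$, and let $(\phi,\xi)$ be associated to $f$ by Proposition \ref{propprescribe}. The map $U_0=\exp(\frac12A_{\Hilb(h_\phi)})$ is an isometry from $H_0$ to $\Hilb(h_\phi)$ which commutes with $T$. Put
\[
A=U_0A_0U_0^{-1},\qquad M=I+\frac1k\Big(A-\frac12\hat\xi\Big),\qquad H=\Hilb(h_\phi)(M^{-1}\cdot,\cdot),\qquad U=M^{1/2}U_0 .
\]
For large $k$ we have $1/2\le M\le2$, so $H\in\cB_k^T$. Since $\phi\in\cU$, we also have $e^{-Ck}H_0\le H\le e^{Ck}H_0$.

The map $U$ is an isometry from $H_0$ to $H$ which commutes with $T$. So conjugation by $U$ identifies $\cS_{H_0}^\perp$ with $\cS_H^\perp$. As $A$ commutes with $M$, we have $A=UA_0U^{-1}\in\cS_H^\perp$. Define
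\begin{gather*}
\mathcal E=A-k(\bar\mu(H)-M_k)\in\cS_H^\perp,\\
\Psi(f,A_0)=\Big(b_{h_\phi}(A),\ \pi\big(U^{-1}(B(H)+\mathcal E)U\big)\Big).
\end{gather*}
By Lemma \ref{lemsymbol}, $\Psi$ maps $\mathcal F\times\mathcal A$ to itself. It is continuous, so it has a fixed point by Schauder's theorem.

\medskip\noindent\textbf{Step 2: the error at a fixed point.}
At a fixed point, $f=b_{h_\phi}(A)$ is smooth and $\|f\|_{3,k}\le a$. Write $\rho=\rho_k(\omega_\phi)$, $\theta=\theta_{h_\phi}(\xi)$ and $u=b_{h_\phi}(M)$. By \eqref{transport},
\[
k(u-1)=\Big(k(\rho-1)-\frac12\theta+f\Big)-\frac12\theta\,(\rho-1)-\frac1{2k}Z_\xi\rho .
\]
We estimate the three terms in $\|\cdot\|_{2,k}$. By \eqref{prescribe}, the first is at most $\delta a$ and the second is $O(k^{-1})$. The third is $O(k^{-1/2})$, because $\|\rho\|_{3,k}\le C_1$. Lemma \ref{lemcompare} therefore gives $k\|\bar\mu(H)-M\|_{\op}\le C\delta a+o(1)$.

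We have $(1-\Pi)M=A/k$ and $(1-\Pi)\mathcal E=\mathcal E$. Hence
\[
\mathcal E=k(1-\Pi)(M-\bar\mu(H))+k(1-\Pi)M_k .
\]
By \eqref{proj} and \eqref{Mk}, $\|\mathcal E\|_{\op}\le C_2\delta a+o(1)$. Here $C_2$ does not depend on $\delta$, and $o(1)$ does not depend on $B$ or on the fixed point. Fix $\delta=1/(4C_1C_2)$. Then $\|\mathcal E\|_{\op}\le\epsilon$ for all $k\ge k_0$, with $k_0$ independent of $B$.

\medskip\noindent\textbf{Step 3: conclusion.}
Now $\|B(H)+\mathcal E\|_{\op}\le2\epsilon$, so $\pi$ acts as the identity at the fixed point. The second component of the fixed point equation reads $A=B(H)+\mathcal E$. That is, $k(\bar\mu(H)-M_k)=B(H)$, which proves Theorem \ref{thmain}.\qed

\section{Asymptotic expansion of the unperturbed solutions}\label{secexp}

Here we follow the scheme of \cite{don1,has}. Since $M_k$ is known in advance, no iteration on the vector field is needed.

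\subsection{Construction of approximate solutions}

\begin{lemma}\label{lemformal}
There are smooth $K$-invariant functions $\phi_j$ and elements $\xi_j\in\fz$, independent of $k$, such that for every $m\ge0$,
\[
h_{(m)}=\exp\Big(-\sum_{j=1}^mk^{-j}\phi_j\Big)h_0\qquad\text{and}\qquad\xi_{(m)}=\mathbf 1+\sum_{j=1}^{m+1}k^{-j}\xi_j
\]
satisfy $\rho_k(\omega_{h_{(m)}})-\theta_{h_{(m)}}(\xi_{(m)})=O(k^{-m-2})$ in every $C^l$.
\end{lemma}

\begin{proof}
For $m=0$ take $\xi_1=\xi_{\ex}/2$. Suppose that the claim holds for $m-1$. By Theorem \ref{thtyz} and Taylor's formula, the error at that stage is $k^{-m-1}F+O(k^{-m-2})$, with $F$ smooth, $K$-invariant and independent of $k$. By \eqref{lin}, adding the terms $k^{-m}\phi_m$ and $k^{-m-1}\xi_{m+1}$ replaces $F$ by $F-\frac12\fD^*\fD\phi_m-\theta_{h_0}(\xi_{m+1})$. On real $K$-invariant functions, the image of $\fD^*\fD$ is the orthogonal complement of $\theta_{h_0}(\fz)$. So this expression can be made to vanish.
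\end{proof}

Fix $m\ge1$; constants may now depend on $m$. Put $M=\hat\xi_{(m)}^{-1}$, $u=b_{h_{(m)}}(M)$ and $H_{(m)}=\Hilb(h_{(m)})(M^{-1}\cdot,\cdot)$. This inner product is $K$-invariant.

Lemma \ref{lemmax} gives $\sup|u-1|=O(k^{-m-2})$. By Lemma \ref{lemsymbol} and interpolation, $\|u-1\|_{l,k}=O(k^{-m-1})$ for every $l$. Lemma \ref{lemcompare} then shows that $\FS(H_{(m)})\to h_0$ in $C^4$, and that $\|\bar\mu(H_{(m)})-M\|_{\op}=O(k^{-m-1})$. By \eqref{character} and Lemma \ref{lemweight}, $|\zeta_k-\xi_{(m)}|=O(k^{-m-1})$. Therefore
\begin{equation}\label{approx}
\|\bar\mu(H_{(m)})-M_k\|_{\op}=O(k^{-m-1}).
\end{equation}

\subsection{Hessian of the balancing energy}

The next estimate is due to Phong--Sturm \cite{ps} for discrete automorphism groups, and relative versions appear in \cite{has,sey,st2}. We include a proof of the form that we need.

\begin{lemma}\label{lemhess}
Let $H=H_{(m)}$ and let $k$ be large. If $A\in\cS_H^\perp$ and $\|tA\|_{\op}\le1$, then $Q_{H^{tA}}(A)\ge ck^{-2}\|A\|_2^2$.
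\end{lemma}

\begin{proof}
The Fubini--Study metrics of $H$ and $H^{tA}$ on $\mathbb P(V_k^*)$ agree up to a factor $e^{\pm2}$. So the induced quotient norms on the normal bundle of $X$ are uniformly comparable, as are the volume forms on $X$. By \eqref{hess} it suffices to treat $t=0$.

By the Gauss equation, the second fundamental form of $X$ has squared norm $n(n+1)-S(\omega_H)/k$, which is bounded. Since $Y_A$ is holomorphic, $\bar\partial$ of its tangential component is, up to sign, the adjoint of the second fundamental form applied to $Y_A^\perp$. Thus $k^{-1}|\fD_{\omega_H}\sigma_H(A)|\le C|Y_A^\perp|$, and
\[
\|\fD_{\omega_H}\sigma_H(A)\|^2_{L^2}\le Ck^2Q_H(A).
\]

Since $\theta_{\FS(H)}\to\theta_{h_0}$ on $\ft$, we can choose $\eta\in\ft$ so that $f=\sigma_H(A')$, where $A'=A-\hat\eta$, is $L^2(\nu_{h_0})$-orthogonal to $\theta_{h_0}(\ft)$. The elliptic estimate for $\omega$ gives $\|f\|_{W^{2,2}}\le C\|\fD_\omega f\|_{L^2}$. As $\omega_H\to\omega$ in $C^2$, the same holds with $\fD_{\omega_H}$ in place of $\fD_\omega$. Moreover $\fD_{\omega_H}f=\fD_{\omega_H}\sigma_H(A)$ and $Q_H(A')=Q_H(A)$. Using $A\perp\hat\eta$, $\bar\mu(H)\ge1/2$ and \eqref{hess}, we conclude that
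\[
\tfrac12\|A\|_2^2\le\tau(A'^2\bar\mu(H))=Q_H(A)+\int_X\big(f^2+k^{-1}|\partial f|^2\big)d\nu_H\le Ck^2Q_H(A).\qedhere
\]
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thexp}}

Fix $m\ge m_0:=4n+9$ and put $H=H_{(m)}$. Consider the $K$-invariant $A\in\cS_H^\perp$ with $\|A\|_2\le N^{-1/2}$. They satisfy $\|A\|_{\op}\le1$. So \eqref{dZ}, \eqref{approx} and Lemma \ref{lemhess} give
\[
\cZ_k(H^A)-\cZ_k(H)\ge-Ck^{-m-1}\|A\|_2+ck^{-2}\|A\|_2^2 .
\]
For large $k$, the minimum over this ball is therefore attained at an interior point $A$, with $\|A\|_{\op}\le N^{1/2}\|A\|_2\le Ck^{n+1-m}$.

Every $K$-invariant element of $\cS_H$ is the sum of a $K$-invariant element of $\cS_H^\perp$ and an element of $\hat\fz$. Indeed, its orthogonal projection to $\hat\fk$ is $K$-invariant, and so lies in $\hat\fz$. Since $\cZ_k$ is constant in the directions $\hat\fz$, the point $H^A$ is critical among all $K$-invariant inner products. The gradient $\bar\mu(H^A)-M_k$ is itself $K$-invariant, so it vanishes. By Proposition \ref{propred}, $\omega_{k,m}:=\omega_{H^A}$ is a $K$-invariant solution of \eqref{qext}.

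By Lemma \ref{lemcompare}, $\omega_{k,m}=\omega_{h_{(m)}}+k^{-1}\ai\ddbar\log u'$, where $u'=b_{h_{(m)}}(e^AM)$. Comparing $H^A$ with $H$ gives $|\log(u'/u)|\le\|A\|_{\op}$, so $\sup|u'-1|=O(k^{n+1-m})$. Lemma \ref{lemsymbol} and interpolation give $\|u'-1\|_{m+2,k}=O(k^{n+2-m})$. Hence
\[
\|\omega_{k,m}-\omega_{h_{(m)}}\|_{C^m}=O(k^{n+2-m/2})=o(k^{-m/4}).
\]

Choose a strictly increasing sequence $(k_m)_{m\ge m_0}$ such that, for $k\ge k_m$, the solution $\omega_{k,m}$ exists and
\[
\|\omega_{k,m}-\omega_{h_{(m)}}\|_{C^m}\le k^{-m/4},\qquad\|\ddbar\phi_m\|_{C^m}\le k^{m/2}.
\]
Put $\omega_k=\omega_{k,m}$ for $k_m\le k<k_{m+1}$. This defines $\omega_k$ for all large $k$. Given $l$ and $q$, let $j_0=\max(l,4q+4,m_0)$. For $k\ge k_{j_0}$,
\[
\|\omega_k-\omega_{h_{(q)}}\|_{C^l}\le k^{-q-1}+\sum_{q<j<j_0}k^{-j}\|\ddbar\phi_j\|_{C^l}+\sum_{j\ge j_0}k^{-j/2}=O(k^{-q-1}).
\]
This proves Theorem \ref{thexp}(2).\qed

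\section{Uniform coercivity and Chow stability}\label{secstab}

We shall use the following comparison twice. Suppose that $H\in\cB_k^T$ satisfies $e^{-r}H_0\le H\le e^rH_0$, and let $A\in\cS_H$. For each $A'\in\hat\ft$, the min-max principle shows that the ordered eigenvalues of $A-A'$ and of $A_{H^A}-A'$ differ by at most $r$. Hence
\begin{equation}\label{minmax}
\big|\,k\,d_k(H^A)-\|A\|_T\big|\le r .
\end{equation}

\subsection{Proof of Theorem \ref{thequiv}}

\noindent\textbf{(a)$\Rightarrow$(b).} After a pullback, the extremal metric is $K$-invariant. The endomorphism $M_k$ does not depend on $h_0$, and changing $h_0$ only changes $C$ in \eqref{pert}. So this is Theorem \ref{thmain}.

\medskip\noindent\textbf{(b)$\Rightarrow$(c).} We argue at any one large $k$ for which (b) holds. Fix $H'\in\cB_k^T$. For $H\in\cB_k^T$ define $A(H)\in\cS_H$ by $H'=H^{kA(H)}$. Let $B(H)$ be the point of the convex set
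\[
\mathcal C_H=\{B\in\cS_H^\perp:\|B\|_{\op}\le\epsilon\}
\]
nearest to $A(H)$ in $\|\cdot\|_2$. Conjugation by $e^{A_H/2}$ identifies $\mathcal C_{H_0}$ with $\mathcal C_H$, so $B$ is continuous. It is thus a perturbation of size $\epsilon$.

The norms $\|\cdot\|_1$ and $\|\cdot\|_{\op}$ on $\cS_H$ are dual, so the maximum of $\tau(A(H)B)$ over $\mathcal C_H$ is $\epsilon\|A(H)\|_T$. The point $B(H)$ maximises $\tau(A(H)B)-\frac12\|B\|_2^2$. Hence
\[
\tau(A(H)B(H))\ge\epsilon\|A(H)\|_T-\epsilon^2/2 .
\]
Now let $H$ solve \eqref{pert} for this $B$. By \eqref{tangent} and \eqref{minmax},
\[
\cZ_k(H')\ge\cZ_k(H)+\tau(A(H)B(H))\ge\cZ_k(H)+\epsilon\,d_k(H')-C .
\]

It remains to bound $\cZ_k(H)$ from below. Lemma \ref{lemcompare} with $M=I$, Theorem \ref{thtyz} and \eqref{Mk} give $\cZ_k(H_0)=O(1/k)$ and $\|\bar\mu(H_0)-M_k\|_{\op}=O(1/k)$. Since $\|A_H\|_{\op}\le Ck$, inequality \eqref{tangent} at $H_0$ gives $\cZ_k(H)\ge-C$.

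\medskip\noindent\textbf{(c)$\Rightarrow$(a).} Assume (c) for infinitely many $k$. The modified K-energy $\mathcal M$ is defined on $T$-invariant metrics by $\mathcal M(h_0)=0$ and
\[
\frac d{dt}\mathcal M(h_t)=-\int_X\dot\phi_t\,\big(S(\omega_{h_t})-\bar S-\theta_{h_t}(\xi_{\ex})\big)\,d\nu_{h_t},\qquad h_t=e^{-\phi_t}h_0 .
\]
Let $\mathbf d$ be Darvas's $L^1$ distance, that is, the path distance for the norm $\int_X|\dot\phi|\,d\nu_h$. We use two published results.
\begin{itemize}
\item (Berndtsson \cite{ber}; Darvas--Lu--Rubinstein \cite{dlr}.) For every smooth positively curved $h$, we have $k^{-1}\|A_{\Hilb(h)}\|_1\to\mathbf d(h_0,h)$. The choice of smooth volume form in $\Hilb$ does not affect this limit.
\item (He \cite[Theorem 3.1]{he}, extending \cite{cc}.) Normalise metrics by $E=0$. Suppose that $\mathcal M$ is bounded below on $K$-invariant metrics, and tends to $+\infty$ along every sequence of them whose $\mathbf d$-distance from $h_0$ modulo $K^{\cx}$ tends to infinity. Then an extremal metric exists.
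\end{itemize}

Fix a $T$-invariant $h=h_\phi$. We first check that $\cZ_k(\Hilb(h))\to\frac12\mathcal M(h)$, by the computation of \cite{don2,st1}. Put $h_t=h_{t\phi}$. By Theorem \ref{thtyz}, \eqref{transport} and \eqref{Mk},
\[
b_{h_t}(M_k)=1+\frac1{2k}\big(S(\omega_{h_t})-\bar S-\theta_{h_t}(\xi_{\ex})\big)+O(k^{-2})
\]
uniformly on $X\times[0,1]$. Differentiating the definition of $\Hilb(h_t)$, we obtain
\[
\frac d{dt}\Big(kE(h_t)-\tau(M_kA_{\Hilb(h_t)})\Big)=-\int_X(k\phi-\Delta_{\omega_{h_t}}\phi)\big(b_{h_t}(M_k)-1\big)\,d\nu_{h_t}=\frac12\frac d{dt}\mathcal M(h_t)+O(k^{-1}).
\]
Also $\FS(\Hilb(h))=\rho_k(\omega_h)^{-1/k}h$, so $kE(\FS(\Hilb(h)))=kE(h)+O(1/k)$. The claimed convergence follows.

Next choose $\xi=\xi(k)\in\ft$ with $d_k(\Hilb(h))=\|k^{-1}A_{\Hilb(h)}-\hat\xi\|_1$. Then $\|\hat\xi\|_1$ is bounded, and so is $|\xi|$ by \eqref{proj}. Along a subsequence of the given values of $k$, the elements $\xi(k)$ converge to some $\eta\in\ft$. The operator $e^{k\hat\eta/2}$ is the action on $V_k$ of an element of $T^{\cx}$ that does not depend on $k$. Thus $A_{\Hilb(h)}-k\hat\eta=A_{\Hilb(g^*h)}$ for a fixed $g\in T^{\cx}$. So $d_k(\Hilb(h))\to\mathbf d(h_0,g^*h)$ along the subsequence. Passing to the limit in (c), we find
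\[
\tfrac12\mathcal M(h)\ge\epsilon\inf_{g\in T^{\cx}}\mathbf d(h_0,g^*h)-C
\]
for every $T$-invariant $h$. Since $|E(h')|\le\mathbf d(h_0,h')$, rescaling a metric $h'$ so that $E=0$ at most doubles its distance from $h_0$. So the hypotheses of He's theorem hold, and (a) follows.\qed

\subsection{Proof of Corollary \ref{corchow}}

Let $A\in\cS_H^\perp$. Apply (c) to $H^{tA}$, divide by $t$, and let $t\to\infty$. By \eqref{dZ} and \eqref{minmax},
\[
\Ch(A)-\tau(AM_k)\ge\frac\epsilon k\|A\|_T .
\]
For every $A'\in\hat\ft$ we have $A=(1-\Pi)(A-A')$. So $\|A\|_1\le C\|A\|_T$ by \eqref{proj}. By \eqref{Mk}, $|\tau(AM_k)|\le Ck^{-2}\|A\|_1$. The corollary follows for large $k$.\qed

\subsection{Optimality of the order}

\begin{proposition}\label{propopt}
For every $(X,L)$ there is $C$ such that the following hold for all large $k$.
\begin{enumerate}
\item Some nonzero $A\in\cS_{H_0}^\perp$ satisfies $\Ch(A)\le Ck^{-1}\|A\|_1$.
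\item For some perturbation $B$ of size $C$, the equation $\bar\mu(H)=M_k+B(H)/k$ has no solution in $\cB_k^T$.
\end{enumerate}
\end{proposition}

\begin{proof}
We recall the algebraic description of the Chow weight \cite[Proposition 2.11]{mum}, \cite[Proposition 3]{don3}. Filter $V_k$ by the sums of the eigenspaces of $A$ with eigenvalue $\ge a$. Give $V_{kr}$ the filtration induced by $\mathrm{Sym}^rV_k\to V_{kr}$. Then $\Ch(A)$ is the limit, as $r\to\infty$, of $1/r$ times the average weight on $V_{kr}$. In particular, it depends only on the filtration of $V_k$.

Let $x$ be a fixed point of $T$. Choose $\alpha>0$ so small that $L^k$ generates $\lfloor\alpha k\rfloor$-jets at $x$ for all large $k$, and put $j=\lfloor\alpha k\rfloor$. Let $A_1\in\cS_{H_0}$ correspond to the filtration with weights $\min(\mathrm{ord}_xs,j)-j$. Counting jets gives $\tau(A_1)=-\binom{n+j}{n+1}/N$. The induced weight of $s\in V_{kr}$ is at most $\min(\mathrm{ord}_xs,rj)-rj$. The same count therefore gives
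\[
\Ch(A_1)\le-\frac{j^{n+1}}{(n+1)!\,a_0k^n}=\tau(A_1)+O(1).
\]
It also gives $\|A_1\|_1\le C\alpha^{n+1}k$ and $\|A_1\|_2^2\ge c\alpha^{n+2}k^2$ for large $k$, with $c$ and $C$ independent of $\alpha$.

Write $\Pi A_1=\hat\xi$ and $A=A_1-\hat\xi$. By \eqref{proj}, $|\xi|\le C\alpha^{n+1}k$. Fixing $\alpha$ small, we obtain $\|A\|_2\ge ck$ and $\|A\|_{\op}\le Ck$, and hence $\|A\|_1\ge ck$. By \eqref{traces}, $\chi(\xi)=\tau(\hat\xi)+O(1)=\tau(A_1)+O(1)$. Therefore $\Ch(A)=\Ch(A_1)-\chi(\xi)\le C$, which proves (1).

For $H\in\cB_k^T$, let $A(H)\in\cS_H$ define the same filtration as $A$. It depends continuously on $H$. It has the same eigenvalues as $A$ on each weight space, so it lies in $\cS_H^\perp$. Put $B(H)=\Lambda A(H)/\|A\|_{\op}$, which is a perturbation of size $\Lambda$. If $H$ solves the equation in (2), then \eqref{hess} and \eqref{Mk} give
\[
C\ge\Ch(A)\ge\tau\big(A(H)\bar\mu(H)\big)=\tau(A(H)M_k)+\frac{\Lambda\|A\|_2^2}{k\|A\|_{\op}}\ge c\Lambda-O(1/k).
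\]
This is impossible if $\Lambda$ is a sufficiently large constant.
\end{proof}

\end{document}
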